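\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}
\DeclareMathOperator{\cc}{cc}
\def\eps{\varepsilon}

\begin{document}
\title[Rigidity of connected sums]{Combinatorial rigidity of connected sums of $3$-dimensional simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim gave a list containing every reducible $3$-dimensional simplicial polytope that is determined by its graded Betti numbers. One infinite family and fourteen other members of the list were left undecided. We prove that the whole family and four of the fourteen are so determined, which completes the classification up to ten polytopes. We also find the maximum of every graded Betti number of an irreducible polytope.
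\end{abstract}
\maketitle

\section{Introduction}

Quasitoric manifolds were defined by Davis and Januszkiewicz \cite{DJ} as topological counterparts of smooth projective toric varieties. The orbit space of such a manifold $M$ is dual to a simplicial polytope $P$, and one may ask when the ring $H^*(M)$ determines $P$. Choi, Panov and Suh \cite{CPS} call $P$ \emph{cohomologically rigid} in this case. They showed that $H^*(M)$ always determines the graded Betti numbers of the face ring of $P$. This leads to the following notion from \cite{CK}.

\begin{defn}
A simplicial polytope is \emph{combinatorially rigid}, or \emph{rigid}, if no other simplicial polytope has the same graded Betti numbers.
\end{defn}

In dimension $3$, Hochster's formula and duality reduce these numbers to the \emph{special graded Betti numbers}
\[
b_k(P)=\sum_{W\subset V(P),\ |W|=k}\bigl(\cc(P|_W)-1\bigr),
\]
where $P|_W$ is the subcomplex induced on $W$ and $\cc$ counts components; see \cite[Section 1]{CK}.

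A \emph{connected sum} is obtained by gluing two polytopes along a facet. A polytope is \emph{reducible} if it is a connected sum, and \emph{irreducible} otherwise. Let $T_4,O_6,I_{12},C_8,D_{20}$ be the tetrahedron, octahedron, icosahedron, cube and dodecahedron. Let $B_n$ be the bipyramid with $n$ vertices, so that $B_6=O_6$. We write $\xi_1$ for coning off every face and $\xi_2$ for barycentric subdivision.

Choi and Kim \cite[Section 1]{CK} proved that a reducible rigid $3$-polytope is $T_4\#T_4\#T_4$ or one of the sums in Table~\ref{tab:main}. Each of these sums is independent of the gluing. They also proved rigidity for the entries marked ``known'', and asked for the full classification \cite[Problem 2]{CK}. Our main result is the following.

\begin{thm}\label{thm:main}
The polytope $I_{12}\#B_n$ is combinatorially rigid for every $n\ge6$. So are
\[
T_4\#\xi_1(C_8),\qquad O_6\#\xi_1(C_8),\qquad T_4\#\xi_1(D_{20}).
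\]
\end{thm}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|c|c|c|c}
$\#$&$T_4$&$O_6$&$I_{12}$&$B_n$, $n\ge7$&$\xi_1(C_8)$&$\xi_1(D_{20})$&$\xi_2(C_8)$&$\xi_2(D_{20})$\\\hline
$T_4$&known&known&known&known&\textbf{rigid}&\textbf{rigid}&?&?\\\hline
$O_6$&-&known&\textbf{rigid}&known&\textbf{rigid}&?&?&?\\\hline
$I_{12}$&-&-&?&\textbf{rigid}&?&?&?&?
\end{tabular}
\caption{The bold entries are given by Theorem~\ref{thm:main}.}\label{tab:main}
\end{table}

Thus only ten polytopes remain undecided. We have not been able to settle them.

Later work has concentrated on a finer invariant, the cohomology ring of the moment-angle manifold. Fan and Wang \cite{FW} proved that the same necessary condition holds for this ring. Fan, Ma and Wang \cite{FMW} and Erokhovets \cite{Er} showed that the ring determines classes of irreducible polytopes containing the four subdivisions in the table; see also \cite[Section 6]{FMW2}. Those arguments use the product. They do not apply to Betti numbers, which carry strictly less information \cite{Ch}.

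It is shown in \cite[Section 3]{CK} that $B_n$ maximizes $b_{n-4}$ among irreducible polytopes. Problem 1 of that paper asks for the maximum of every $b_k$, and we answer it.

\begin{thm}\label{thm:max}
Let $P$ be an irreducible $3$-dimensional simplicial polytope with $n\ge6$ vertices. Then $b_k(P)\le b_k(B_n)$ for all $k$. If $P\ne B_n$, the inequality is strict for $4\le k\le n-4$.
\end{thm}

In Section~\ref{sec:gen} we pass to invariants that are additive under connected sum. In Section~\ref{sec:cells} we decompose a polytope along its $4$-belts, extending the single cut used in \cite{CK}. Section~\ref{sec:max} proves Theorem~\ref{thm:max}. Section~\ref{sec:rigid} proves Theorem~\ref{thm:main} except for $n=6,7,8$. These three values need a finite case analysis, given in Section~\ref{sec:small}.

\section{A generating function for the special graded Betti numbers}\label{sec:gen}

All polytopes below are $3$-dimensional and simplicial, and are regarded as triangulated spheres. An irreducible polytope other than $T_4$ is called \emph{flag}; each of its $3$-cycles is a face. For $k\ge4$, a \emph{$k$-belt} is an induced $k$-cycle, and $c_k$ is the number of $k$-belts. In a flag polytope every vertex link is a belt.

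We use two consequences of Euler's formula. First, $\sum_v(6-\deg v)=12$. Second, suppose that a triangulated $\ell$-gon has no chord and has $\nu\ge1$ inner vertices, which span $m$ edges. Then the inner vertices span a contractible complex, and
\begin{equation}\label{eq:fill}
\text{the sum of their degrees is }\ell+3\nu-3+m.
\end{equation}

Let $P$ have $n$ vertices and put $q=1-p$. Choose each vertex independently with probability $p$. The expected number of components of the chosen subcomplex is
\[
F_P(p)=1+\sum_kb_k(P)p^kq^{n-k}=\sum_{k\le n}\gamma_k(P)p^k .
\]
This is the mean cluster number studied by Sykes and Essam \cite{SE}. Its coefficients are
\[
\gamma_k(P)=\sum_{|U|=k}\mu(U),\qquad \mu(U)=\sum_{W\subset U}(-1)^{|U\setminus W|}\cc(P|_W).
\]
The next lemma restates the connected sum formula of \cite[Section 2]{CK}.

\begin{lem}\label{lem:add}
Suppose that $P$ has the same numbers $b_k$ as a connected sum of irreducible polytopes $P_1,P_2$. Then $P$ is a connected sum of irreducible polytopes $Q_1,Q_2$ with the same total number of vertices, and
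\[
\gamma_k(Q_1)+\gamma_k(Q_2)=\gamma_k(P_1)+\gamma_k(P_2)\qquad(k\ge4).
\]
\end{lem}
\begin{proof}
The number $b_2=\binom{n-3}2$ determines $n$, so the $b_k$ determine $F_P$. The coefficient $\gamma_3$ counts $3$-cycles, so it determines the number of irreducible summands. Finally, $F_{Q_1\#Q_2}=F_{Q_1}+F_{Q_2}-(1-q^3)$.
\end{proof}

To prove Theorem~\ref{thm:main} it is therefore enough to show that $\{Q_1,Q_2\}=\{P_1,P_2\}$.

A \emph{$\theta$-set} is a set of five vertices consisting of a nonadjacent pair and three of its common neighbors. Let $\theta$ be the number of such sets.

\begin{lem}\label{lem:low}
For a flag polytope, $\gamma_4=c_4$ and $\gamma_5=c_5-\theta$. If $c_4=0$ and every $5$-belt is a link, then $\gamma_6=c_6-c_5$.
\end{lem}
\begin{proof}
The Euler characteristic $\chi(P|_W)$ is a sum of functions of at most three vertices. Hence for $4\le|U|<n$ we may replace $\cc$ by $\dim H_1$ in $\mu(U)$. It follows that $\mu(U)=0$ if some vertex of $U$ has a clique as its neighborhood in $U$. This covers all sets containing no belt. The other sets that occur are belts, with $\mu=1$, and $\theta$-sets and stars of vertices of degree $5$, with $\mu=-1$.
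\end{proof}

Put $\eps=\gamma_5+3\gamma_4-12$. This is also additive in Lemma~\ref{lem:add}. We have $F_{T_4}=1-q^4$, and Lemma~\ref{lem:low} gives the other values below.
\begin{equation}\label{eq:values}
\begin{array}{c|rrrrrrrr}
&T_4&O_6&B_7&B_8&B_9&B_{10}&I_{12}&\xi_1(C_8)\\\hline
\gamma_4&-1&3&5&9&14&20&0&6\\
\eps&-15&-9&-6&-5&-5&-8&0&0
\end{array}
\end{equation}

\begin{lem}\label{lem:top}
If $n\ge6$ is even and $v$ is a vertex, then
\[
\gamma_n(P)=2\sum_{W\ni v}(-1)^{|W|}\cc(P|_W).
\]
Moreover, $\gamma_{12}(I_{12})\ne0$.
\end{lem}
\begin{proof}
Alexander duality gives $\cc(P|_W)-\cc(P|_{V\setminus W})=\chi(P|_W)-1$. The alternating sum of the right side over $W\ni v$ vanishes. So the sets containing $v$ and those avoiding $v$ contribute equally to $\mu(V)$.

Modulo $3$, the number $\gamma_{12}(I_{12})$ can be computed from the sets fixed by a rotation of order $3$. Its orbits are two opposite faces and two independent triples. A fixed set is connected unless it is empty, one of the triples, or the union of the two faces. Hence $\gamma_{12}(I_{12})\equiv-1-2-2+1\not\equiv0\pmod 3$.
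\end{proof}

Let $X$ be a triangulated disc bounded by a $4$-cycle $C=uavb$. Let $\alpha_X(p)$ be the probability that $u$ and $v$ are joined by chosen vertices of $X$, given that $u,v$ are chosen and $a,b$ are not. Define $\bar\alpha_X$ in the same way for $a,b$. By planarity,
\[
\bar\alpha_X(p)=1-\alpha_X(q).
\]
Suppose that $P$ is the union of two such discs $X,Y$. Then components add, with a correction only when $u,v$ or $a,b$ are joined on both sides. Therefore
\begin{equation}\label{eq:glue}
F_P=F_X+F_Y-F_C+p^2q^2(\alpha_X\alpha_Y+\bar\alpha_X\bar\alpha_Y).
\end{equation}

\section{Cells and cores}\label{sec:cells}

In this section $Q$ is a flag polytope with $N$ vertices. A \emph{cell} is one of the two closed discs bounded by a $4$-belt. It has four \emph{corners} and two \emph{diagonals}, which are the pairs of opposite corners. A \emph{bridge} of a diagonal is an inner vertex adjacent to both of its ends.

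If both diagonals have a bridge, then the cell has only one inner vertex, and we call it \emph{single}. A cell with no bridge is \emph{primitive}. A \emph{chain of length $r$} is a cell whose inner vertices form a path of $r$ bridges of one diagonal. The ends of that diagonal are its \emph{poles}.

If a diagonal $uv$ of $Y$ has $r\ge1$ bridges $z$, the paths $uzv$ cut $Y$ into $r+1$ pieces. Each piece is a pair of faces or a cell. These cells are the \emph{children} of $Y$, and none of them is single. The children of a primitive cell are its maximal proper subcells.

\begin{lem}\label{lem:cross}
Suppose that a $4$-belt or $\theta$-set contains an inner vertex $y$ of a cell $Y$ and a vertex $z\notin Y$. Then $y$ and $z$ are both adjacent to the two ends of a diagonal of $Y$.
\end{lem}
\begin{proof}
The vertices $y,z$ are nonadjacent, so they have two nonadjacent common neighbors in the set. These lie on $\partial Y$.
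\end{proof}

\begin{lem}\label{lem:core}
Let $Y$ be a primitive cell with children $Y_1,\dots,Y_{k-1}$, and let $Y_k$ be the other side of $\partial Y$.
\begin{enumerate}
\item No diagonal of $Y_i$ has a common neighbor outside $Y_i$. The $Y_i$ have disjoint interiors, and every $4$-belt and every $\theta$-set lies in exactly one of them.\item Replace the interior of each $Y_i$ by one vertex, called a \emph{center}. The result is a flag polytope $K$ whose only $4$-belts are the links of the centers. Its other vertices have degree at least $5$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds for $Y_k$ by definition. Let $i<k$, let $Y_i$ have boundary $uavb$, and let $y\notin Y_i$ be adjacent to $u$ and $v$. If $y\notin Y$, then $uv$ is a diagonal of $Y$ with bridge $a$ or $b$, which is impossible. If $y\in Y$, two of the paths $uav,ubv,uyv$ bound a subcell of $Y$ strictly containing $Y_i$. This subcell has a bridge, so it is proper, contrary to maximality.

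By Lemma~\ref{lem:cross}, no $4$-belt or $\theta$-set crosses any $\partial Y_i$. Every $4$-belt in $Y$ other than $\partial Y$ bounds a proper subcell, and every $\theta$-set contains a $4$-belt. This gives (1). A $4$-belt of $K$ through a center would give a common neighbor forbidden by (1), and (2) follows.
\end{proof}

We call $K$ a \emph{core} of $Q$, with cells $Y_1,\dots,Y_k$. If $Q$ has no $4$-belt, its core is $Q$, with $k=0$. Cores are dual to almost Pogorelov polytopes \cite{Er}.

Consider a cell $Y$ together with all its descendants. Let $\kappa(Y)$ be the number of primitive cells among them. Let $R(Y)$ be the multiset of the bridge numbers $r$ of the others. Then
\begin{equation}\label{eq:cell}
c_4(Y)=\kappa(Y)+\sum_{r\in R(Y)}\binom{r+1}2,\qquad \theta(Y)=\sum_{r\in R(Y)}\binom{r+2}3 .
\end{equation}
This follows by induction. For a primitive cell, use Lemma~\ref{lem:core}. Now let $uv$ have $r$ bridges. By Lemma~\ref{lem:cross}, a $4$-belt or $\theta$-set in $Y$ that lies in no child consists of $u,v$ and some of their $r+2$ common neighbors. There are $\binom{r+2}2-(r+1)$ such belts and $\binom{r+2}3$ such $\theta$-sets.

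Note that a cell which is not single has $\kappa\ge1$ or has some $r\ge2$.

\begin{prop}\label{prop:types}
A flag polytope $Q\ne O_6$ is of one of the following types.
\begin{enumerate}
\item It is a bipyramid. Put $R=\{N-4\}$ and $\kappa=0$.
\item It is the union of two cells $Y,Y'$ that are not single, and no cell is primitive. Put $R=R(Y)\cup R(Y')$ and $\kappa=0$.
\item It has a core. Put $R=\bigcup R(Y_i)$ and $\kappa=1+\sum\kappa(Y_i)$.
\end{enumerate}
In each case
\begin{equation}\label{eq:gamma}
\gamma_4=\kappa-1+\sum_{r\in R}\binom{r+1}2,\qquad \gamma_5=c_5-\sum_{r\in R}\binom{r+2}3 .
\end{equation}
\end{prop}
\begin{proof}
Suppose that $Q$ has no core. Choose nonadjacent $u,v$ with the most common neighbors; there are at least three. If $Q$ is not a bipyramid, two consecutive common neighbors are nonadjacent. Together with $u,v$ they bound a cell $Y$ in which only the other diagonal has bridges. The opposite cell $Y'$ is not single, by the choice of $u,v$. By Lemma~\ref{lem:cross}, no $4$-belt or $\theta$-set crosses $\partial Y$. Now apply \eqref{eq:cell}. Type (1) is a direct count.
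\end{proof}

Formula \eqref{eq:gamma} holds for $T_4$ with $R=\emptyset$ and $\kappa=0$. It holds for $O_6$ with $R=\{1,2\}$ and $\kappa=0$, provided that $c_5$ is read as $-1$.

We now fix notation for a core $K$; degrees are taken in $K$. Let $H$ be the graph obtained by deleting the centers, and let $h$ be its number of vertices. Its faces are $k$ quadrilaterals and $2(h-k-2)$ triangles. Let $i(v)$ be the number of cells at $v\in H$, so that $v$ lies on $\deg v-2i(v)$ triangles of $H$.

A \emph{$5$-vertex} is a vertex of degree $5$. It is \emph{double} if $i(v)=2$. The number of $5$-vertices is
\[
12-2k+E,\qquad\text{where } E=\sum_{\deg v>6}(\deg v-6).
\]
Since $h\ge12-2k$ and $h\ge k+2$, we have $h\ge6$.

Let $c_5^*$ be the number of $5$-belts of $Q$ that lie in no $Y_i$, and put
\[
\eta=c_5^*-(12-2k).
\]
These belts arise from the $5$-belts of $K$ on replacing each center by a bridge of the diagonal used. For a $5$-vertex $v$, put $\omega(v)=\prod(1+\lambda)$. The product is over the cells at $v$, and $\lambda$ is the number of bridges of the diagonal not containing $v$.

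\begin{lem}\label{lem:five}
\begin{enumerate}
\item If $h\ge8$, then $c_5^*\ge\sum\omega(v)$. Equivalently, $\eta\ge E+\sum(\omega(v)-1)$.
\item Mark $j$ cells, including all that are not single. At least $12-2k$ of the belts counted by $c_5^*$ avoid the interiors of the marked cells, except possibly in two cases: $h\le7$ and $j\ge3$; or $j=2$ and $H$ is the triangular prism. In both cases $k\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
A chord of a $5$-cycle of $K$ cuts one side into a triangle and a quadrilateral. These enclose at most one center and no vertex of $H$. So a $5$-cycle with a vertex of $H$ on each side is a belt.

In the link of a $5$-vertex $v$, replace each center by a bridge or by the corner opposite to $v$. This gives $\omega(v)$ cycles, and $v$ is the only vertex of $H$ on one side of each. If $h\ge8$, the other side contains at least two vertices of $H$. So all these cycles are distinct belts, which proves (1).

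For (2), replace exactly the marked centers by opposite corners. If a resulting cycle has a chord or arises twice, then $h\le7$ and $h+k\le7+j$. Now $h\le7$ forces $k\ge3$, so $j\ge2$. If $j=2$, then $h=6$ and $k=3$, so all vertices of $H$ are double and $H$ is the prism.
\end{proof}

Put $\phi(r)=3\binom{r+1}2-\binom{r+2}3$. For $r=1,\dots,5$ its values are $2,5,8,10,10$.

\begin{prop}\label{prop:eps}
Let $Q$ be flag but not a bipyramid, and suppose that $r\le5$ for all $r\in R$. Then $\eps>-5$, and $\eps\ge0$ if $N\ge12$. If $\eps\le10$, one of the following holds.
\begin{enumerate}
\item[(A)] $\gamma_4\ge N-5$ and $\eps\ge2N-26$. If all $r\le4$, then $\eps\ge2N-23$.
\item[(B)] $Q$ has a core, $\kappa=1$, $\eta\ge0$, $h=N-\sum r$, and
\begin{equation}\label{eq:eps}
\eps=\eta+\sum_{r\in R}(\phi(r)-2)+2(|R|-k)+c',
\end{equation}
where $c'$ is the number of $5$-belts lying in the cells $Y_i$.
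\end{enumerate}
\end{prop}
\begin{proof}
For a cell put $\phi(Y)=3c_4(Y)-\theta(Y)+c_5(Y)$. By \eqref{eq:cell}, $\phi(Y)\ge2$.

We show by induction that $\phi(Y)\ge13$ if $Y$ is primitive; it follows that $\phi(Y)\ge5$ whenever $Y$ is not single. Use the core of Lemma~\ref{lem:core}, and mark $Y_k$ and all cells that are not single. Outside the exceptions of Lemma~\ref{lem:five}(2),
\[
\phi(Y)\ge3+2(k-1)+(12-2k)=13.
\]
If $j\ge3$, then $\phi(Y)\ge3+5+5$. In the prism, every bridge lies on a $5$-belt whose other vertices are in $H$. So $\phi(Y)\ge3+2+5+3$, unless a child is primitive, in which case the claim is clear.

Suppose that $Q$ has a core. The other side of each $Y_i$ is primitive, so $\eps\ge\phi(Y_i)+13-15\ge0$. If $k=0$, then $\eps=\eta\ge0$. The same estimate gives $\eps\ge11$ if $\kappa\ge2$. If $\kappa=1$, the formulas in (B) follow from \eqref{eq:gamma}.

It remains to treat $\kappa=1$ and $\eta<0$. Then the number $j$ of cells that are not single is exceptional in Lemma~\ref{lem:five}(2). We get $\gamma_4\ge\sum r+j\ge N-5$ and $\eps\ge\sum\phi(r)-12$. Now (A) follows from $\phi(r)\ge2r$, which is strict for $2\le r\le4$.

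In type (2) we have $N=4+\sum r$ and $\eps=c_5-15+\sum\phi(r)$, and at least two of the $r$ exceed $1$. This gives (A) with $\eps\ge2N-23$. It also gives $\eps\ge-5$. Equality would require $R=\{2,2\}$ and $c_5=0$, but then the corners have degree $5$.
\end{proof}

In \eqref{eq:eps}, $c'=0$ if $|R|=k$, since all cells are then chains. If a chain of length $2$ is a child, then $c'>0$: its inner vertices lie on a $5$-belt in its parent.

If $k=h-2$, then $H$ is a quadrangulation of minimum degree at least $3$. Hence $h\ge8$, with equality only for the cube. Also $H$ is bipartite, so $c_5^*=0$.

Let $u_1,\dots,u_4$ be the corners of a cell of $K$. Their neighbors outside the cell form a cycle, the \emph{ring}, of length $\ell=\sum(\deg u_i-4)$. It consists of four \emph{joints}, each adjacent to two corners, and $\deg u_i-5$ \emph{plain} vertices at each $u_i$. There are $h+k-5-\ell$ vertices beyond the ring, and
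\begin{equation}\label{eq:ring}
\sum(6-\deg v)=\ell+2,\quad\text{summed over the ring and the vertices beyond it.}
\end{equation}
By Lemma~\ref{lem:core}(2), a chord of the ring either joins plain vertices at opposite corners, or cuts off one joint. In the second case that joint is a center, and we call it an \emph{ear}.

\begin{lem}\label{lem:one}
If $k=1$, then $h\ge12$. If $h=12$, then $H$ is $I_{12}$ minus an edge.
\end{lem}
\begin{proof}
Let $h\le12$. By \eqref{eq:ring}, $\ell\le h-6$, so at least two vertices lie beyond the ring. Hence $\ell\ne4$, and \eqref{eq:fill} excludes $\ell=5$. So $\ell=6$, $h=12$, and all eight vertices in \eqref{eq:ring} have degree $5$. The ring has no chord. The two vertices beyond it are adjacent, and their common neighbors are the two plain vertices, which are therefore opposite on the ring. This determines $H$.
\end{proof}

\begin{lem}\label{lem:eight}
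If $h=8$, $k=5$ and at least three cells are single, then $\eta\ge2$.
\end{lem}
\begin{proof}
There are only two triangles, so all $5$-vertices are double. We use Lemma~\ref{lem:five}(1), which settles $E\ge2$. If $E=1$, one of the three $5$-vertices lies on a single cell, so it has $\omega\ge2$. If $E=0$, there are just two vertices of odd degree. The triangles then share an edge, and the $5$-vertices are their tips. These tips have no common cell, by Lemma~\ref{lem:core}(1). At least two of their four cells are single.
\end{proof}

Finally we explain how to evaluate Lemma~\ref{lem:top} when $k\ge2$ and all cells are chains. Fix $S=W\cap H$ and sum over the inner vertices of the cells.

Suppose that $S$ meets the boundary of some cell in anything other than a diagonal. Then $\cc$ is a function of the inside of that cell plus a function of the rest, and the terms cancel. Otherwise each cell acts as an edge along that diagonal. The signed numbers of ways for this edge to be present and absent are $\pm1$ and $\mp1$. So the terms for $S$ add up to
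\begin{equation}\label{eq:sigma}
\pm\Sigma(G_S),\qquad \Sigma(G)=\sum_{A\subset E(G)}(-1)^{|A|}\cc\bigl(V(G),A\bigr).
\end{equation}
Here $G_S$ has the components of $Q|_S$ as vertices and the $k$ diagonals as edges.

Up to sign, $\Sigma$ is Crapo's invariant \cite{Cr}. It vanishes if $G$ is a union of two graphs with edges that share at most one vertex. It is $\pm1$ for a cycle and for a triangle with one edge doubled. It is $2$ for the graph of $T_4$.

\section{The maximum of $b_k(P)$ for irreducible polytopes}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We use induction on $n$. The only case with $n=6$ is $O_6$, so let $n\ge7$.

It is well known that some edge $xy$ lies in no $4$-belt. To see this, let $x$ be an inner vertex of a smallest cell; if there is no cell, any edge will do. A $4$-belt through $x$ must leave the cell, so $x$ is a bridge, and minimality makes the cell single. If all four edges at $x$ lay in $4$-belts, the opposite cell would be single too, and $P=O_6$.

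Contracting $xy$ gives a flag polytope $P'$. For $W\subset V(P)\setminus\{x,y\}$, let $\rho(W)$ be the number of components of $P|_W$ adjacent to both $x$ and $y$. Then
\[
\cc(W\cup x)+\cc(W\cup y)-\cc(W\cup\{x,y\})-\cc(W)=1-\rho(W).
\]
Summing over $W$ gives
\begin{equation}\label{eq:contract}
b_k(P)=b_k(P')+b_{k-1}(P')+\sum_{|W|=k-1}(1-\rho(W)).
\end{equation}

Let $a,b$ be the common neighbors of $x$ and $y$, and let $W_0=V(P)\setminus\{x,y,a,b\}$. We have $\rho(W)\ge1$ if $W$ contains $a$ or $b$. Also $\rho(\{a,b\})=2$, and $\rho(W_0)=1$ because $W_0$ is connected. So the last sum in \eqref{eq:contract} is at most
\[
\binom{n-4}{k-1}-\delta_{k,3}-\delta_{k,n-3}.
\]
Equality holds for an equatorial edge of $B_n$, and then $P'=B_{n-1}$. This proves the inequality.

Now let $P\ne B_n$ and $4\le k\le n-4$. If $P'\ne B_{n-1}$, strictness follows by induction from the term $b_k(P')$ or $b_{k-1}(P')$. If $P'=B_{n-1}$, then $a,b$ lie on its equator. In that case $W_0$ contains a path of three vertices from a neighbor of $x$ to a neighbor of $y$. Some $W\subsetneq W_0$ of size $k-1$ contains this path and has $\rho(W)\ge1$, so the inequality is strict.
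\end{proof}

\section{Combinatorial rigidity of connected sums}\label{sec:rigid}

In each proof below, $Q_1,Q_2$ are given by Lemma~\ref{lem:add}. Note that $T_4$ is the only irreducible polytope with $\gamma_4<0$. By Euler's formula, $I_{12}$ is the only flag polytope with $12$ vertices and no $4$-belt.

\begin{prop}\label{prop:penta}
The polytope $T_4\#\xi_1(D_{20})$ is rigid.
\end{prop}
\begin{proof}
A belt of $\xi_1(D_{20})$ gives a closed walk of the same length in $D_{20}$, whose only cycles of length at most $6$ are its faces. It follows that the belts of length at most $6$ are the $32$ links. So $(\gamma_4,\gamma_5,\gamma_6)=(0,12,8)$.

Since $\gamma_4(Q_1)+\gamma_4(Q_2)=-1$, we may take $Q_1=T_4$. Then $Q_2$ has $32$ vertices, $c_4=0$ and $c_5=12$. So it has twelve vertices of degree $5$ and twenty of degree $6$, and all its $5$-belts are links. Lemma~\ref{lem:low} gives $c_6=20$.

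Two adjacent vertices of degree $5$ would be surrounded by a $6$-belt that is not a link, so there are none. Counting edges, each vertex of degree $6$ has exactly three neighbors of degree $5$. Deleting the vertices of degree $5$ leaves a cubic plane graph with pentagonal faces, which is $D_{20}$.
\end{proof}

\begin{prop}\label{prop:reduce}
The polytope $I_{12}\#B_n$ is rigid for $n\ge11$. If it is not rigid for some $n$ with $6\le n\le10$, there is a flag polytope $Q_2$ with the following triple $(N,\gamma_4,\eps)$.
\[
\begin{array}{c|c|l}
n&\max R\le&(N,\gamma_4,\eps)\\\hline
10&5&(18,21,7),\ (16,17,1)\\
9&4&(17,15,10),\ (15,11,4),\ (14,9,1),\ (13,5,0)\\
8&3&(16,10,10),\ (14,6,4),\ (13,4,1)\\
7&2&(15,6,9),\ (13,2,3)\\
6&2&(14,4,6)
\end{array}
\]
The first triple in each row occurs with $Q_1=T_4$.
\end{prop}
\begin{proof}
Let $n\ge7$ and $t=n-4$. Let $R$ be the union of the multisets of $Q_1$ and $Q_2$, and let $\kappa=\kappa(Q_1)+\kappa(Q_2)$. By \eqref{eq:gamma},
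\begin{equation}\label{eq:sum}
\kappa+\sum_{r\in R}\binom{r+1}2=\binom{t+1}2+1,\qquad \sum_{r\in R}\binom{r+2}3\ge\binom{t+2}3-13 .
\end{equation}

Suppose first that some $r\ge t$. The multiset $\{t,1\}$ cannot be shared between two polytopes with $\kappa=0$, so $R=\{t\}$ and $\kappa=1$. One possibility is $\{Q_1,Q_2\}=\{B_n,I_{12}\}$.

Otherwise $Q_1=T_4$, and $Q_2$ has a core with $h=12$ whose one cell is a chain of length $t$. By Lemma~\ref{lem:one}, $H$ is $I_{12}$ minus an edge. This graph has ten $5$-belts. One diagonal of its quadrilateral is joined by two paths of length $3$ avoiding the other corners, and the other diagonal by none. So $c_5(Q_2)$ is $10$ or $10+2t$. But additivity of $\gamma_5$ requires $c_5(Q_2)=12+\delta_{t,3}$, a contradiction.

So we may assume that all $r<t$. From \eqref{eq:sum},
\[
\sum_{r\in R}(t-r)\binom{r+1}2+(t+2)(\kappa-1)\le39 .
\]
Let $t\ge7$. If $t-1\notin R$, the left side is at least $2\bigl(\binom{t+1}2+1\bigr)-(t+2)=t^2$. If $t-1\in R$, then all other $r$ are at most $t-4$, and the left side is at least $\binom t2+4(t+1)-(t+2)\ge44$. Both are impossible, which settles $n\ge11$.

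Now let $6\le n\le10$. For $n=6$, \eqref{eq:gamma} gives $r\le2$ directly. Since $\gamma_{12}(I_{12})\ne0$, we may assume that $Q_2$ has at least $12$ vertices. Then $\eps(Q_2)\ge0$ by Proposition~\ref{prop:eps}, so $\eps(Q_1)\le\eps(B_n)\le-5$. Hence $Q_1$ is $T_4$ or a bipyramid. If $Q_1=B_n$, then $Q_2=I_{12}$. The other choices in \eqref{eq:values} give the listed triples.
\end{proof}

\begin{lem}\label{lem:table}
A polytope with one of the triples of Proposition~\ref{prop:reduce}, or with triple $(14,6,0)$ or $(16,10,6)$, is in case \textup{(B)} and appears in Table~\ref{tab:cases}.
\end{lem}

\begin{table}[ht]
\[
\begin{array}{c|c|c|l}
(N,\gamma_4,\eps)&R&h&(k,\eta)\\\hline
(14,6,0)&1^6&8&(6,0)\\\hline
(16,10,6)&2^2\,1^4&8&(6,0)\\
&3\,1^4&9&(5,0)\\\hline
(17,15,10)&4\,1^5&8&(5,0)\\
(13,5,0)&1^5&8&(5,0)\\\hline
(16,10,10)&2^2\,1^4&8&(5,\le1)\\
&3\,1^4&9&(5,4),\ (4,\le2),\ (3,0)\\
&2^3\,1&9&(4,1)\\
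&3\,2\,1&10&(3,1)\\
(14,6,4)&2\,1^3&9&(4,1)\\
(13,4,1)&1^4&9&(4,1)\\\hline
(15,6,9)&1^6&9&(6,9)\\
&2\,1^3&10&(4,6),\ (3,\le3),\ (2,\le1)\\
&2^2&11&(2,3)\\
(13,2,3)&1^2&11&(2,3)\\\hline
(14,4,6)&1^4&10&(4,6)\\
&2\,1&11&(2,3)
\end{array}
\]
\caption{The possible cores. Exponents are multiplicities.}\label{tab:cases}
\end{table}

\begin{proof}
None of the triples belongs to a bipyramid or satisfies (A). In case (B), list the solutions of $\gamma_4=\sum\binom{r+1}2$ for which $h=N-\sum r\ge6$ and $\sum(\phi(r)-2)\le\eps$. Here $\phi(r)-2$ takes the values $0,3,6,8,8$. For each solution, \eqref{eq:eps} and $k\le h-2$ restrict $k$ and $\eta$. We discard $k=1$ by Lemma~\ref{lem:one}, and we apply the two remarks following Proposition~\ref{prop:eps}. What remains is the table.
\end{proof}

\begin{prop}\label{prop:nine}
The polytopes $I_{12}\#B_9$, $I_{12}\#B_{10}$, $T_4\#\xi_1(C_8)$ and $O_6\#\xi_1(C_8)$ are rigid.
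\end{prop}
\begin{proof}
Table~\ref{tab:cases} has no entry for $n=10$, and Lemma~\ref{lem:eight} excludes both entries for $n=9$.

For $T_4\#\xi_1(C_8)$, formula \eqref{eq:gamma} gives $r\le3$. So the larger summand $Q_2$ is not a bipyramid, and $\eps(Q_2)>-5$. Then $\eps(Q_1)<-10$, so $Q_1=T_4$ and $Q_2$ has triple $(14,6,0)$. By the table, $H$ is the cube and all cells are single. Thus $Q_2=\xi_1(C_8)$.

For $O_6\#\xi_1(C_8)$ we have $r\le4$, and in the same way $\eps(Q_1)<-4$. So $Q_1$ is $T_4$, $O_6$, $B_7$ or $B_8$, and $Q_2$ has at least $12$ vertices. Therefore $\eps(Q_2)\ge0$, and $Q_1$ is $O_6$ or $T_4$. In the first case $Q_2=\xi_1(C_8)$ as above. In the second, $Q_2$ has triple $(16,10,6)$ and $\gamma_{16}(Q_2)=0$.

Suppose that $H$ is the cube. Among the sets $S$ containing a given vertex, only its color class contributes in \eqref{eq:sigma}, and $G_S$ is the graph of $T_4$. So $\gamma_{16}=\pm4$, a contradiction.

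Otherwise $H$ has only four triangles, so each $5$-vertex lies on a cell. Since $\eta=0$, there are two $5$-vertices. They are the poles of the long chain and lie on no other cell. They then lie on six distinct triangles, again a contradiction.
\end{proof}

\section{The three smallest bipyramids}\label{sec:small}

It remains to exclude the rows of Table~\ref{tab:cases} for $n=6,7,8$. Lemma~\ref{lem:eight} handles $h=8$, so \emph{we assume $h\ge9$ from now on}. Cells are written by listing their corners in cyclic order.

A double vertex $a$ lies on two cells $abdc$, $abfe$ and a triangle $ace$. We call $b$ its \emph{partner}. We have $\deg b\ge6$, since otherwise $cdfe$ is a $4$-cycle and $h=6$.

A \emph{special pair} is either two $5$-vertices that are adjacent corners of a cell, or a double vertex with a partner of degree $6$. The faces of $H$ that meet a special pair form a disc bounded by a $5$-cycle. This cycle is a belt, as in Lemma~\ref{lem:five}. It has $2$ vertices of $H$ on one side and $h-7$ on the other, so it is not among the belts counted there. Hence, for $h\ge10$,
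\begin{equation}\label{eq:special}
\eta\ge E+\sum(\omega(v)-1)+\#\{\text{special pairs}\}.
\end{equation}
For $h=9$ we may still add $1$ if there is a special pair. For $h\ge10$, a cell with two adjacent $5$-vertices contributes at least $2$ to \eqref{eq:special}, and at least $3$ if it is single.

A \emph{triple vertex} is a vertex $v$ with $\deg v=6$ and $i(v)=3$. Its cells $va_iw_ia_{i+1}$ form a hexagon $a_1w_1a_2w_2a_3w_3$.

We describe the triangulation outside such a polygon by listing the outside vertices in cyclic order. Each is followed by its path of neighbors on the polygon. Consecutive entries are adjacent, and $*$ denotes a center. Let $L_0$ be the core with a triple vertex and outside
\[
z_1[w_3a_1w_1],\ z_2[w_1a_2w_2],\ z_3[w_2a_3w_3].
\]

\begin{lem}\label{lem:thirteen}
Let $h+k\le13$.
\begin{enumerate}
\item Every cell has a $5$-vertex as a corner.
\item If $k=2$, each cell has two adjacent $5$-vertices.
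\item Suppose that $h+k=13$, some cell has exactly one $5$-vertex, and no cell has two adjacent $5$-vertices. Then either $K=L_0$, or $k=4$ and there is a special pair or $E\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $k\le4$. A chord of a ring with no vertex beyond it on one side forces an ear on that side.

(1) Otherwise $\ell=8$ and five chords triangulate the ring. At most one of them joins opposite corners, so there are four ears and $k\ge5$.

(2) Otherwise $\ell\ge6$, and \eqref{eq:ring} gives $\ell\le7$. Exactly one center lies on or beyond the ring.

If $\ell=7$, then \eqref{eq:ring} shows that one vertex lies beyond the ring, and that all vertices in \eqref{eq:ring} other than the center have degree $5$. So there are two chords and only one ear. The chords share an end, which then has degree at least $6$, a contradiction.

If $\ell=6$, the two plain vertices are opposite on the ring. If there is an ear, the remaining pentagon contains just one vertex by \eqref{eq:fill}, and a plain vertex becomes a second center. A chord between the plain vertices also forces two centers. So there is no chord, and there are two vertices beyond the ring. If their degrees are $5,5$, then both or neither of the plain vertices are centers. If their degrees are $4,6$, then a plain vertex is a second center.

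(3) Use the ring of the given cell. If $\ell=8$, then $E\ge1$. At most two of the five chords join opposite corners, so there are three ears and $k=4$.

So let $\ell=7$. Write the ring as $t_1t_2s_2t_3s_3t_4s_4$, where the $t_i$ are joints and the $5$-vertex $u_1$ is adjacent to $t_1,t_2$. One vertex $z$ lies beyond the ring.

Suppose that $t_2$ is an ear; the case of $t_1$ is symmetric. Then $u_1$ is double with a partner of degree $6$, so we need only exclude $k=3$. If $s_2s_4$ is a chord and $k=3$, then $s_3$ is a center whose corners $t_3,z$ have degree $5$. If $s_2s_4$ is not a chord and $k=3$, then $t_4$ is the other ear, and its corners $s_3,s_4$ have degree $5$.

Suppose that neither $t_1$ nor $t_2$ is an ear. If $s_2s_4$ is a chord, then $z$ is a center whose corners $t_1,t_2$ have degree $5$. If exactly one of $t_3,t_4$ is an ear, its two plain neighbors have degree $5$. If neither is an ear, then $\deg z=7$ and $k=4$. If both are ears, then $K=L_0$.
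\end{proof}

\begin{lem}\label{lem:triple}
Let $h+k=14$, and let $K$ have a triple vertex whose hexagon has no chord outside. If $k=4$, then $K$ is one of
\begin{align*}
L_1&:\ *[w_1a_2w_2],\ y[w_2],\ z[w_2a_3w_3],\ z'[w_3a_1w_1],\ y[w_1];\\
L_2&:\ *[w_1],\ z[w_1a_2w_2],\ y[w_2a_3w_3],\ z'[w_3a_1w_1],\quad *\sim y;\\
L_3&:\ *[w_1a_2],\ y[a_2w_2],\ z[w_2a_3w_3],\ z'[w_3a_1w_1],\quad y\sim z'.
\end{align*}
If $k=5$, there are two double vertices with no common cell.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:core}(1), each of the four outside vertices is adjacent to at most one $a_i$. So its path has at most two edges, and has two only if it is centered at an $a_i$. A leaf of the graph on these vertices is therefore a center, and the graph is not a star.

If the graph is two triangles with a common edge, the path lengths are $2,2,2,0$ or $2,2,1,1$. These give $L_2$ and $L_3$. A triangle with a pendant edge gives $L_1$ or
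\[
*[w_1a_2w_2],\ y[w_2],\ z[w_2a_3w_3],\ *[w_3a_1],\ y[a_1w_1].
\]
A path gives
\[
*[w_1a_2w_2],\ y[w_2],\ z[w_2],\ *[w_2a_3w_3],\ z[w_3a_1],\ y[a_1w_1].
\]
In the last two cases $k=5$, and $w_1,w_3$ are the required vertices.
\end{proof}

If the hexagon has a chord, then by Lemma~\ref{lem:core} it joins two of the $w_i$, say $w_3$ and $w_1$. Then $a_1$ is double with partner $v$. When $h+k=14$, the pentagon $w_1a_2w_2a_3w_3$ has no chord and has four vertices outside.

If there is no triple vertex, then $i(v)\le\deg v-4$ whenever $\deg v\ge6$. Let $D$ be the total slack in these inequalities. Since $\sum i(v)=4k$,
\begin{equation}\label{eq:inc}
\sum_{\deg v=5}i(v)=24-2h+E+D .
\end{equation}
Also $\omega(v)\ge1+i(v)$ when all cells are chains, up to a loss of $1$ for each chain of length at least $2$ that has $v$ as a pole.

\begin{prop}\label{prop:eight}
The polytope $I_{12}\#B_8$ is rigid.
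\end{prop}
\begin{proof}
If $h+k\le13$, Lemma~\ref{lem:thirteen}(1) shows that $\eta$ is at least the number of single cells. This leaves three cases: $R=2^3\,1$, $R=3\,2\,1$, and $R=3\,1^4$ with $k=5$.

In the first two cases $\eta=1$. So the single cell has exactly one $5$-vertex, $E=0$, and there is no special pair. Thus $K=L_0$. Apply \eqref{eq:sigma} with $v\in S$. Then $S$ contains the $w_i$ and no $a_i$, and the $z_i$ act as three further edges $w_{i-1}w_i$. We obtain the graph of $T_4$, so $\gamma_{16}(Q_2)=\pm4$. But $\gamma_{16}(Q_2)=0$.

In the third case $h=9$ and $\eta=4$. Suppose that there is no triple vertex. Then \eqref{eq:inc} gives $6+E\le2(2+E)$, so $E\ge2$, and $\eta\ge E+(6+E)-2>4$.

If there is a triple vertex, we claim that there are two double vertices with no common cell. Without a chord this is Lemma~\ref{lem:triple}. With a chord, one of them is $a_1$. By \eqref{eq:fill}, the four vertices outside the pentagon have degrees $4,4,5,5$ or $4,4,5,6$, and one of degree $5$ is adjacent to both centers. This proves the claim.

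The two double vertices contribute at least $1+3$ to $\eta$. Either $E\ge1$ or there is a special pair, so $\eta\ge5$.
\end{proof}

For the next lemma we use the letters $a,\dots,f$ for two cells $abdc$ and $abfe$ with a common edge.
\begin{itemize}
\item $L_4$: the faces include $ag'c$, $ag'e$, $bgd$, $bgf$. The outside of $cdgfeg'$ is $y[g'cd]$, $*[dg]$, $z[gfe]$, $*[eg']$, with $y\sim z$.
\item $L_5,L_6,L_7$: the faces include $ace$, $bgd$, $bgf$. The outside of $cdgfe$ is $y[v_5v_1]$, $*[v_1v_2]$, $z[v_2v_3]$, $z'[v_3v_4]$, $*[v_4v_5]$, with $y\sim z,z'$. Here $v_1\cdots v_5$ is $cdgfe$, $gdcef$, $dgfec$, respectively.
\item $L_8$: the faces include $ace$, $bdg$, $bgg'$, $bg'f$. The outside of $cdgg'fe$ is $y[cdg]$, $*[gg']$, $z[g'fe]$, $*[ec]$, with $y\sim z$.
\item $L_9$: the faces include $ace$, $bgf$, and $bdwg$ is a third cell. The outside of $cdwgfe$ is $y[wgfe]$, $*[ec]$, $z[cdw]$.
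\end{itemize}

\begin{lem}\label{lem:ten}
Let $h=10$, $k=4$ and $c_5^*=10$. Suppose that all cells are single, except possibly one chain of length $2$. Then $K$ is one of $L_1,\dots,L_9$.
\end{lem}
\begin{proof}
Give each $5$-vertex $v$ the weight $2^{i(v)}$, and each special pair the weight $1$. By \eqref{eq:special}, $c_5^*$ is at least the total weight minus half the weights of the two poles. So it is a contradiction to find any of the following:
\begin{itemize}
\item total weight $15$;
\item total weight $14$, with at most $6$ of it on any diagonal;
\item total weight $13$, with at most $4$ of it on any diagonal.
\end{itemize}
We call a vertex of a polygon \emph{thin} if it has just one neighbor outside the polygon. The polygons below have no outside chord unless we say so, by Lemma~\ref{lem:core}.

\emph{Case 1: there is a triple vertex.} By Lemma~\ref{lem:triple} we may assume that $w_3w_1$ is a chord. Then $a_1$ and its special pair weigh $5$. By \eqref{eq:fill}, the vertices outside the pentagon have degrees $4,5,5,5$ and form two triangles with a common edge. If the center is on that edge, they weigh $8$ with their special pairs. Otherwise they weigh $6$, and $w_2$ is a $5$-vertex of weight at least $2$. In both cases we have found $13$, with at most $4$ on a diagonal.

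From now on there is no triple vertex. There are $4+E$ vertices of degree $5$, and \eqref{eq:inc} gives $10\ge(4+E)+(4+E+D)-2$. That is,
\begin{equation}\label{eq:ED}
2E+D\le4 .
\end{equation}

\emph{Case 2: there is no double vertex.} By \eqref{eq:inc}, $D=0$ and $i(v)=\deg v-4$ for all $v\in H$. Degrees above $8$ are then impossible. The cells at a vertex of degree $8$ would leave the tenth vertex with $i=0$.

The cells at a vertex of degree $7$ form a heptagon. Outside it lie a center and two $5$-vertices adjacent to this center. A chord would force a vertex of $H$ that is double or has degree at most $4$. So \eqref{eq:fill} gives $14\ge13+2$, which is false. Hence $E=0$.

Suppose that no two cells share an edge. Then any two cells share one of the six vertices of degree $6$, and each cell has one $5$-vertex. The edges lying on no cell then partition the four $5$-vertices into triangles, which is impossible.

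So two cells share an edge $ab$ with $\deg a=\deg b=6$, and we have the hexagon $cdgfeg'$. No thin vertex is adjacent to an outside center, since it would be double or have degree $4$. So both outside centers are adjacent to both other outside vertices $y,z$. Then $y\sim z$, and both have degree $6$. The two thin vertices are opposite and are not $g,g'$. This is $L_4$.

\emph{Case 3: a double vertex $a$ has a partner of degree $6$.} This pair and $a$ weigh $5$. Five vertices, two of them centers, lie outside the pentagon $cdgfe$. Each has a neighbor on the pentagon, because the centers are nonadjacent. By \eqref{eq:fill} they span $6$ or $7$ edges.

With $6$ edges the degrees are $4,4,5,5,5$. The graph is then two triangles with a common edge, with a pendant center attached at a tip. With $7$ edges the degrees are $4,4,5,5,6$, and the graph is a path $y_1y_2y_3y_4$ coned to $y_0$. If the centers are $y_1,y_4$ and $\deg y_0=6$, we get $L_5$, $L_6$ or $L_7$.

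The other possibilities are the $6$-edge graph, centers $y_1,y_4$ with $\deg y_0=5$, and centers $y_1,y_3$. In each of them the outside vertices weigh at least $7$ with their special pairs, and some vertex of the pentagon is thin. The thin vertex is one of $c,d,e,f$, and we count it with weight $2$. We have found $14$, with at most $6$ on a diagonal.

\emph{Case 4: there is a double vertex $a$, and all partners have degree at least $7$.} Let $b$ be the partner of $a$.

If $\deg b\ge8$, then \eqref{eq:ED} gives $\deg b=8$ and $i(b)=4$. The three other neighbors of $b$ in $H$ have degree $6$. Two consecutive ones are both adjacent to the tenth vertex, contrary to Lemma~\ref{lem:core}(1).

If $\deg b=7$ and $i(b)=2$, then $D\ge1$. So $E=1$, and $a$ is the only double vertex. The last argument of Case 2, applied to $cdgg'fe$, gives $L_8$.

Finally let $\deg b=7$ and $i(b)=3$, with third cell $bdwg$. Three vertices, one of them a center, lie outside $cdwgfe$. The only possible chord is $cw$. If it is present, $a$ and $d$ weigh $8$. The outside vertices have degrees $4,5,5$ and weigh $5$ with their special pair. A thin vertex other than $c$ adds $2$, giving $15$. So there is no chord, and by \eqref{eq:fill} there are three subcases.

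(i) The outside is a triangle with degrees $4,5,6$. Then $D\ge1$, so $E=1$ and $a$ is the only double vertex. Thus $d$ is thin, and $w$ is a $5$-vertex that is not on the outside cell. We get $L_9$ or $z[wgf]$, $*[fe]$, $y[ecdw]$. In the latter, $a,w,g,c,z$ and two special pairs weigh $14$, with only one double vertex.

(ii) The outside is a path with degrees $5,4,5$. Four vertices are thin, and at least three of them are $5$-vertices. Together with $a$ and the ends of the path they weigh at least $14$, with at most $6$ on a diagonal.

(iii) The outside is a path with degrees $4,5,5$. The thin neighbor of the center is a second double vertex, and its partner is not $b$. So $E=2$ and $D=0$. By \eqref{eq:inc}, two $5$-vertices lie on no cell. But only one vertex of $H$ lies on no cell.
\end{proof}

\begin{prop}\label{prop:seven}
The polytopes $I_{12}\#B_6$ and $I_{12}\#B_7$ are rigid.
\end{prop}
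\begin{proof}
If $k=2$, Lemma~\ref{lem:thirteen}(2) and \eqref{eq:special} give $\eta\ge4$, which excludes these rows of Table~\ref{tab:cases}. In the remaining rows $Q_1=T_4$. So $Q=Q_2$ has $\gamma_{14}(Q)=0$, and $\gamma_{12}(Q)=\gamma_{12}(I_{12})$ is even by Lemma~\ref{lem:top}. Below we write
\[
\sigma=1-q^2,\qquad \tau=p+qp^2,\qquad \rho=1-q^3,
\]
and $\alpha_j$ denotes the coefficient of $p^j$ in a polynomial $\alpha$.

\emph{The case $k=6$.} Here $h=9$, $c_5=9$, and $H$ has two triangles. There are $E$ vertices of degree $5$, all double, so $E\le2$. Hence at most four vertices have odd degree, and the triangles are not disjoint.

If the triangles share an edge, deleting it gives a quadrangulation with degrees $3^8\,4$. This is impossible, because each color class has degree sum $14$. So they share one vertex, and there are two $5$-vertices and two vertices of degree $7$. The partner of each $5$-vertex lies on neither triangle, so it is a triple vertex. Each of the two special pairs is surrounded by a $5$-belt through the third center at its partner, with three vertices of $H$ on the other side. Thus $c_5\ge8+2$, a contradiction.

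\emph{The case $k=3$.} Two cells are single and $\eta\le3$. By \eqref{eq:special} and Lemma~\ref{lem:thirteen}, $K=L_0$. The third cell $Y$, say $va_1w_1a_2$, has one bridge and one child, a chain of length $2$. Its diagonals are joined with probabilities $p+p^2q$ and $p-pq^2$.

Let $\alpha$ be the probability that $v$ and $w_1$ are joined outside $Y$. Conditioning on $a_3$, and then on $z_1,z_2$, gives
\begin{align*}
\alpha&=p\,[p^2\rho+2pq\sigma]+q\,[p^2(2p^2-p^4)+2pq(p^2+p^3-p^5)]\\
&=-2p^8+5p^7+\cdots .
\end{align*}
Hence $\bar\alpha=2p^8-11p^7+\cdots$. By \eqref{eq:glue}, $\gamma_{14}(Q)$ is the coefficient of $p^{14}$ in $p^3q^3(p\alpha-q\bar\alpha)$ or in $p^3q^3(p\bar\alpha-q\alpha)$. These coefficients are $8$ and $4$, a contradiction.

\emph{The case $k=4$.} Here $c_5^*=10$, and Lemma~\ref{lem:ten} applies. The core $L_1$ has six $5$-belts, and each diagonal is used by at most one of them. So $c_5^*\le7$ for $L_1$.

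For $L_2,\dots,L_5$, exactly one set $S$ containing a given vertex contributes in \eqref{eq:sigma}. The graph $G_S$ is a triangle with a doubled edge for $L_2,L_3,L_4$, and a $4$-cycle for $L_5$. So $\gamma_{14}(K)=\pm2$ for these cores. The total weights of $L_6,\dots,L_9$ are $11,12,13,13$. For $n=6$ we have $Q=K$, so this case is finished.

For $n=7$, let $\alpha$ be the probability that the poles of the long chain are joined outside it. Its degree is at most $9$. By \eqref{eq:glue}, $\gamma_{14}(K)=2\alpha_9$, and $F_Q-F_K-p^3q^3(\alpha-\bar\alpha)$ has degree at most $6$. Therefore
\[
\gamma_{14}(Q)=-2\alpha_8-7\alpha_9 .
\]
For $L_2,\dots,L_5$ this number is odd.

For $L_7,L_8,L_9$, the weights force the poles to be those listed below, up to symmetry. The core $L_6$ has exactly eleven $5$-belts, namely those counted by its weight, and this forces its poles too. We compute $\alpha$ by conditioning on $d$ in the first row, on $c,y$ in the second and fourth, on $e,z$ in the third, and on $e,f$ in the last.
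\[
\begin{array}{c|c|l|r}
K&\text{poles}&\alpha&\alpha_8\\\hline
L_6&z',f&p[\sigma^2+p^2q^2\tau]+q[p^3+(1-p^3)(3p^3-2p^4)]&-3\\
L_7&a,f&p[p(\sigma+pq^2\sigma)+q(p^2+(1-p^2)p\tau)]+qp^2[p\rho+q\tau]&-1\\
L_8&a,d&p[p(p+pq\sigma)+q(p^2+qp^3\sigma+qp^3)]+qp^2[p(p+pq\sigma)+qp\tau]&-3\\
L_9&a,f&p[p(\sigma+pq^2\tau)+q(3p^3-2p^4)]+qp^2[p(\sigma+p^2q^2)+qp\sigma]&-2\\
L_7&a,d&p^2[p+q(p\rho+qp^2)]+pq\sigma\tau+p^2q[p+q(p\sigma+qp^2)]&0
\end{array}
\]
In every row $\alpha_9=0$. So $\gamma_{14}(Q)\ne0$ except in the last row, where $\alpha=-4p^7+16p^6+\cdots$.

In that row, replace the long chain by the edge $ad$. By \eqref{eq:glue}, $\gamma_{12}$ increases by the coefficient of $p^{12}$ in $p^2q^2(q^2\alpha-p^2\bar\alpha)$, which is $12$.

Next replace the center of $abfe$ by the edge $af$. The probability $\alpha'$ that $a,f$ are joined outside this cell is given by the second row, with the factor $qp^2$ before the last bracket changed to $qp$. Thus $\alpha'=-p^8+p^7+\cdots$. So $\gamma_{12}$ increases by the coefficient of $p^{12}$ in $p^2q^2(q\alpha'-p\bar\alpha')$, which is $5$.

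The resulting polytope has $12$ vertices, so its $\gamma_{12}$ is even by Lemma~\ref{lem:top}. Hence $\gamma_{12}(Q)$ is odd, a contradiction.
\end{proof}

Propositions~\ref{prop:penta}, \ref{prop:reduce}, \ref{prop:nine}, \ref{prop:eight} and \ref{prop:seven} together prove Theorem~\ref{thm:main}.

\section{Further study}

Our proofs depend on $\eps$ being small, or on $\gamma_5$ being very negative. For the ten open entries of Table~\ref{tab:main}, either $Q_2$ is too large for the analysis of Section~\ref{sec:small}, or $\eps(Q_2)>10$.

\begin{prob}
Decide whether $\xi_2(C_8)$ and $\xi_2(D_{20})$ are combinatorially rigid.
\end{prob}

By Lemma~\ref{lem:add} and the argument with $\gamma_4$ above, a positive answer is necessary for each of the six sums containing these polytopes.

\begin{prob}
Decide whether $I_{12}\#I_{12}$, $I_{12}\#\xi_1(C_8)$, $O_6\#\xi_1(D_{20})$ and $I_{12}\#\xi_1(D_{20})$ are combinatorially rigid.
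\end{prob}

\end{document}
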